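\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\loc}{{\mathcal O}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Ho}{{\mathcal H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\unit}{{\rm unit}}

\begin{document}

\begin{center}
{\LARGE The Analytic Classification of Quasi-Ordinary Branches and of Complex Analytic Germs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{center}
Abstract
\end{center}

We extend the Hefez--Hernandes normal forms of plane branches to all dimensions. Every irreducible quasi-ordinary hypersurface has a convergent normal parametrization, and every germ of complex analytic space has convergent normal equations. In both cases a germ has only finitely many normal forms, and they determine its analytic type.
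\vspace{3mm}

\noindent{\footnotesize AMS Subject Classification (2020). Primary: 32S05. Secondary: 14B05, 14H20, 32S25, 58K50.}

\section{Introduction}

This paper constructs convergent normal forms, with finite ambiguity, for complex analytic singularities of any dimension.

Our model is the theorem of Hefez and Hernandes \cite{HH}, which settled a problem studied by Ebey \cite{E} and Zariski \cite{Z}. The removable terms of a Puiseux parametrization of a plane branch are read off from the values of its K\"ahler differentials, and what remains is unique up to a finite group of homotheties. Fortuny Ayuso and Rib\'on \cite{FR} recovered this by means of flows. Hernandes and Rodrigues Hernandes \cite{HR} extended it to reduced plane curves, and elimination criteria for space branches are given in \cite{HRR}. All these germs are finitely determined.

In higher dimension the counterparts of plane branches are the irreducible quasi-ordinary hypersurfaces, which Lipman \cite{L} and Gau \cite{Ga} classified topologically. Towards their analytic classification, Hernandes and Panek \cite{HP} derived elimination criteria from K\"ahler forms of top degree, and Barbosa and Hernandes \cite{BH} introduced generalized Zariski exponents. These works do not reach a complete normal form. Moreover, infinitely many terms must be removed, and the reduction in \cite{BH} is only formal.

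For general germs, Belitskii \cite{B} constructed formal normal forms that are unique under transformations tangent to the identity. Stolovitch \cite{S} obtained convergent normal forms for functions with non-isolated singularities. They are relative to the Jacobian ideal of the lowest degree part, so further terms may still be removable. Hauser and M\"uller \cite{HM1,HM2} studied the local structure of contact orbits through the division theorem in Banach spaces of series.

Theorem 2.1 below gives complete convergent normal forms in two settings. The first is that of parametrizations of irreducible quasi-ordinary hypersurfaces, with any dimension and any number of characteristic exponents. In dimension one it is the theorem of \cite{HH}. The second is that of equations of arbitrary analytic germs, which may be non-isolated, reducible, non-reduced and of any codimension. In both settings each germ has finitely many normal forms. They are unique up to homothety, exactly as for plane branches, whenever the characteristic exponents distinguish the variables. For arbitrary germs we prove that no algebraic choice of normal forms has this last property.

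The proof has three parts. Exponentials of vector fields identify the removable terms with the values of a tangent module, in the spirit of \cite{B,BKP,FR}. Grauert's division \cite{Gr}, combined with a Newton iteration of the kind familiar from KAM theory, removes all these terms at once. There remains the linear part of the coordinate changes, which no longer ranges over a torus. We treat it by choosing the coordinates in which the set of values is most special. These form a closed subset of a flag variety, and compactness forces the normal form to be locally constant on it.

\section{Preliminaries}

Let $\C\{t\}=\C\{t_1,\ldots,t_d\}$, with maximal ideal $\M$, and let $e_1,\ldots,e_p$ be the standard basis of $\C\{t\}^p$. A monomial $t^\gamma e_j$ is written $t^\alpha$, where $\alpha=(\gamma,j)$ is its {\em exponent}. We fix real numbers $w_i>0$ and $w'_j\geq 0$, with $w'_1=0$, such that the {\em weights} $|\alpha|=w\cdot\gamma+w'_j$ are pairwise distinct. For a nonzero series $u$, the {\em value} $v(u)$ is the exponent of least weight in its support. The corresponding term is its {\em initial term}, and $\ord u=|v(u)|$.

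An automorphism $\rho$ of $(\C^d,0)$ is {\em positive} if $\ord(\rho_i-t_i)>w_i$ for all $i$. Positive automorphisms form a group and preserve initial terms. The group of {\em homotheties} $\Ho=(\C^*)^d\times(\C^*)^p$ rescales variables and components. It multiplies the coefficient of $t^\alpha$ by a character $\chi_\alpha$.

Germs will be presented by the elements of a set $\Sigma\subset\C\{t\}^p$, in one of two ways.

\subsection*{Case (P): parametrizations}
Here $p=1$. Put $x_i=t_i^{N_i}$ and $M_0=\bigoplus_i N_i\Z$. A series $f\in\M\setminus\C\{x\}$ presents the hypersurface germ with parametrization $\varphi=(x_1,\ldots,x_d,f)$ and local ring $\loc_f=\C\{x\}[f]$. It is {\em quasi-ordinary} if the discriminant of its minimal polynomial over $\C\{x\}$ is a monomial times a unit.

We use the following facts (see \cite{L,Ga,GP}), where $\leq$ is the componentwise order. The series $f$ is quasi-ordinary if and only if its support contains {\em characteristic exponents} $\beta_1\leq\cdots\leq\beta_g$ such that, with $M_j=M_{j-1}+\Z\beta_j$:
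\begin{itemize}
\item $n_j=[M_j:M_{j-1}]>1$ for all $j$, and the support of $f$ lies in $M_g$;
\item every exponent of $f$ outside $M_{j-1}$ is $\geq\beta_j$.
\end{itemize}
Every singular irreducible quasi-ordinary hypersurface has such a presentation that is {\em normalized}. This means that each {\em column} $(N_i,\beta_{1,i},\ldots,\beta_{g,i})$ has greatest common divisor $1$, and that $\beta_{1,i}>N_i$ if $\beta_1$ lies on the $i$-th axis. The normalized columns, up to order, are a complete invariant of the embedded topological type.

Fix normalized data, and divide the indices into three sets:
\[
L=\{i;\ \beta_{g,i}=0\},\qquad
R=\{i;\ \hbox{the $i$-th column is }(n_g,0,\ldots,0,1)\},
\]
and the set $S$ of the remaining ones. If $S=\emptyset$, then $g=1$ and $\loc_f=\C\{x\}[t^{\beta_1}]$, so the monomial $t^{\beta_1}$ presents the only germ in the class. We therefore assume $S\neq\emptyset$. Then $\beta_{1,i}>0$ for some $i\in S$.

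Choose the weights so that
\begin{equation}\label{weights}
\begin{array}{l}
w_i<w_j \ \hbox{ if $i\in L$, $j\notin L$, or if $i\in R$, $j\in S$;}\\[1mm]
w_i<2w_j \ \hbox{ if $i,j\in L$;}\qquad N_iw_i<n_1|\beta_1| \ \hbox{ for all $i$.}
\end{array}
\end{equation}
The last inequality is automatic when $\beta_{1,i}>0$, because $n_1\beta_1\in M_0$ and the data are normalized. For the other indices it is obtained by enlarging some $w_j$ with $j\in S$ and $\beta_{1,j}>0$.

Let $\Sigma$ be the set of quasi-ordinary series with these data and with $v(f)=\beta_1$. Let $\Sigma_0$ consist of those with no exponent in $M_0$. The group $G$ generated by $\Ho$, the linear changes of the variables $t_i$ with $i\in L$, and the permutations of variables with equal columns, acts on $\Sigma_0$.

We call $f,f'\in\Sigma$ {\em positively equivalent}, and write $f\approx f'$, if they have the same initial term and $\rho^*\loc_{f'}=\loc_f$ for a positive $\rho$ preserving each hyperplane $t_i=0$, $i\in S$.

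A pair $(a,b)\in\C\{t\}^d\times\loc_f$ is {\em admissible} if, for all $i$,
\[
A_i:=N_it_i^{N_i-1}a_i\in\loc_f,\quad t_i\mid a_i\ \hbox{ when } i\in S,\quad \ord a_i\geq w_i,\quad \ord b\geq\ord f.
\]
It is {\em positive} if, in addition, these inequalities are strict.

\subsection*{Case (E): equations}
Any singular germ of complex analytic space is defined, for unique $d$ and $p$, by an ideal in $\M^2$ with exactly $p$ minimal generators. Let $\Sigma=\Sigma_0\subset\C\{t\}^p$ be the set of all such minimal systems of generators. Choose
\[
1<w_1<\cdots<w_d<2,\qquad 0=w'_1<\cdots<w'_p<1.
\]
Put $N_i=1$, $x_i=t_i$, $S=\emptyset$ and $G={\rm GL}_d\times{\rm GL}_p$.

A $p\times p$ matrix $U$ over $\C\{t\}$ is {\em positive} if $\ord(Ue_j)>w'_j$ for all $j$. We write $f\approx f'$ if $f'\circ\rho=(1+U)f$ with $\rho$ and $U$ positive. A pair $(a,b)$ is {\em admissible} if $b=Uf$, with $\ord a_i\geq w_i$ and $\ord(Ue_j)\geq w'_j$ for all $i,j$. It is {\em positive} if these inequalities are strict.

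\subsection*{The sets of values}
In both cases put
\[
\delta_f(a,b)=b-\sum_i a_i\frac{\partial f}{\partial t_i}.
\]
The admissible pairs give in this way a $\C\{x\}$-module $T_f$, and the positive ones give a submodule $T_f^+$. We define
\[
\Lambda_f=v(T_f\setminus\{0\}),\qquad \Lambda_f^+=v(T_f^+\setminus\{0\}).
\]
Homotheties do not change these sets. In case (P) they are, up to a shift, sets of values of K\"ahler $d$-forms. Indeed, with $dx=dx_1\wedge\cdots\wedge dx_d$,
\[
\delta_f(a,b)\,dx=b\,dx-\sum_iA_i\,dx_1\wedge\cdots\wedge dx_{i-1}\wedge df\wedge dx_{i+1}\wedge\cdots\wedge dx_d.
\]

We call $f$ {\em short} if its support does not meet $\Lambda^+_f$. Short elements lie in $\Sigma_0$. Finally, let
\[
\iota_f(\alpha)=\#\{\alpha'\in\Lambda_f;\ |\alpha'|\leq|\alpha|\}+\#\{\alpha'\in\Lambda^+_f;\ |\alpha'|\leq|\alpha|\}.
\]
We call $f$ {\em extremal} if the sequence $\iota_f$, indexed by the exponents in order of increasing weight, is lexicographically least among all presentations in $\Sigma$ of the same analytic type.

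\begin{theo}[Normal Forms in Any Dimension]
Statements {\rm (i)} and {\rm (ii)} hold in both cases {\rm (P)} and {\rm (E)}.

{\rm (i)} The sets $\Lambda_f$ and $\Lambda_f^+$ are invariant under positive equivalence. Every $f\in\Sigma$ is positively equivalent to exactly one short element $\sh(f)$; in particular, both $\sh(f)$ and the change of coordinates converge. Two short elements $f,f'$ present isomorphic germs if and only if $f'=\sh(\ell\cdot f)$ for some $\ell\in G$.

{\rm (ii)} Every germ presented in $\Sigma$ has extremal presentations. Their common sets $\Lambda$ and $\Lambda^+$ are analytic invariants of the germ, and $\Lambda\setminus\Lambda^+$ has at most $d+p$ elements. At least one, and only finitely many, of the extremal presentations have the form
\begin{equation}\label{nf}
\sum_{\lambda\in\Lambda\setminus\Lambda^+}t^\lambda+\sum_{\alpha\notin\Lambda}c_\alpha t^\alpha .
\end{equation}
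These are the {\em normal forms} of the germ. Two germs are isomorphic if and only if they have the same normal forms.

{\rm (iii)} In case {\rm (P)}, suppose that the columns are pairwise distinct. Then every presentation is extremal. Two normal forms with the same sets $\Lambda$, $\Lambda^+$ and with coefficients $c_\alpha$, $c'_\alpha$ present isomorphic germs if and only if there is $r\in(\C^*)^d$ such that
\[
r^{\lambda-\beta_1}=1\ \hbox{ for all }\lambda\in\Lambda\setminus\Lambda^+,\qquad c'_\alpha=r^{\alpha-\beta_1}c_\alpha\ \hbox{ for all }\alpha\notin\Lambda.
\]
\end{theo}

For a plane branch with semigroup $\langle v_0,\ldots,v_g\rangle$, the hypothesis of (iii) is empty. The set $\Lambda+v_0$ consists of the values $\geq v_0+v_1$ of K\"ahler differentials. The set $\Lambda\setminus\Lambda^+$ is $\{v_1\}$ or $\{v_1,\lambda\}$, where $\lambda$ is the Zariski invariant. So the case $d=1$ of (P) is Theorem 2.1 of \cite{HH}.

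The proof occupies the next three sections.

\section{Orbits and Tangent Modules}

We begin with case (P). Let $K_j\subset(\C^*)^d$ be the finite group annihilating $M_j$, and let $f_{[j]}$ be the part of $f$ with exponents in $M_j$. If $h\in K_{l-1}\setminus K_l$ and $j\geq l$, the conditions on the support of $f$ give
\begin{equation}\label{conj}
f-h\cdot f_{[j]}=t^{\beta_l}\cdot\unit,\qquad f-f_{[l-1]}=t^{\beta_l}\cdot\unit.
\end{equation}
For $1\leq j\leq g$, define $P_j\in\C\{X_1,\ldots,X_d\}[Y]$ and $F_j\in\loc_f$ by
\[
P_j(x,Y)=\prod_{h\in K_0/K_{j-1}}(Y-h\cdot f_{[j-1]}),\qquad F_j=P_j(x,f).
\]
By (\ref{conj}), $F_j=t^{v_j}\cdot\unit$, where $v_1=\beta_1$ and $v_{j+1}=n_jv_j+\beta_{j+1}-\beta_j$. The products $x^\gamma F^k=x^\gamma F_1^{k_1}\cdots F_g^{k_g}$ with $0\leq k_j<n_j$ are the {\em standard monomials}. The next lemma is essentially in \cite{GP,PP}. Its first part holds for any quasi-ordinary series, normalized or not.

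\begin{lem}\label{std}
{\rm (a)} The $F^k$ form a basis of $\loc_f$ over $\C\{x\}$, and the standard monomials have distinct values. These values form the set $\Gamma=v(\loc_f\setminus\{0\})$, which together with $M_0$ determines the $\beta_j$.

{\rm (b)} An element of $\loc_f$ satisfies a given lower bound on its order, or is divisible by a given power of $t_i$, if and only if all its standard monomials do so.

{\rm (c)} If $i\notin S$, then $\loc_f\cap x_i^k\C\{t\}=x_i^k\loc_f$ for all $k\geq0$.
\end{lem}

\begin{proof}
The polynomials $P^k$ are monic of degrees $0,1,\ldots,n_1\cdots n_g-1$, and $f$ has degree $n_1\cdots n_g$ over $\C\{x\}$. So the $F^k$ form a basis. Their values are incongruent modulo $M_0$, since $v_j$ generates $M_j/M_{j-1}$. The vector $v_j$ is the componentwise minimum of $\Gamma\setminus M_{j-1}$. This determines $v_j$, $M_j$, $n_j$ and $\beta_j$ inductively, and proves (a).

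For (b), subtract the terms that have the property. The value of a nonzero remainder is that of a standard monomial without the property, so the remainder does not have it. Part (c) follows from (b), because for $i\notin S$ the $i$-th entry of $v(F^k)$ is less than $N_i$.
\end{proof}

By (b), admissibility and positivity are conditions on the coefficients of $A_i$ and $b$ in the standard monomials, and these conditions do not depend on $f$. We may therefore {\em transport} a pair to any other element of $\Sigma$ by keeping these coefficients. In case (E) we transport it by keeping $a$ and $U$. In both cases we obtain:
\begin{quote}
$(*)$ Modulo terms above a given weight, each of $T_f$ and $T_f^+$ is spanned by the images under $\delta_f$ of the transports of a fixed finite list of pairs. The coefficients of these images are polynomials in those of $f$.
\end{quote}

For any $f\in\M$, with minimal polynomial $P$ over $\C\{x\}$, put
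\[
\Delta_f=P_Y(x,f)\Big/\prod_it_i^{N_i-1}.
\]

\begin{lem}\label{delta}
{\rm (a)} If $\rho$ is an automorphism of $(\C^d,0)$ with $\rho^*\loc_{f'}=\loc_f$, then $\Delta_{f'}\circ\rho=\Delta_f\cdot\unit$.

{\rm (b)} If $f\in\Sigma$, then $\Delta_f$ is a unit times a monomial involving exactly the variables $t_i$, $i\in S$.
\end{lem}

\begin{proof}
An isomorphism of hypersurface germs extends to the ambient space. So it preserves the residue form $dX_1\wedge\cdots\wedge dX_d/P_Y$ up to a unit. The pullback of this form by $\varphi$ is a constant multiple of $dt_1\wedge\cdots\wedge dt_d/\Delta_f$. This gives (a).

By (\ref{conj}), $P_Y(x,f)=t^\mu\cdot\unit$, with $\mu=\sum_j(n_j-1)n_{j+1}\cdots n_g\beta_j$. If $i\in L$, then $\mu_i=0=N_i-1$. Otherwise let $l$ be least with $\beta_{l,i}>0$. The $i$-th projection maps $M_g/M_{l-1}$ onto $\Z/N_i\Z$, so
\[
\mu_i\geq n_l\cdots n_g-1\geq N_i-1.
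\]
Equality throughout forces $\beta_{l,i}=1$. Then $M_l/M_{l-1}$ already maps onto $\Z/N_i\Z$, so $N_i\leq n_l$. Hence $l=g$ and $N_i=n_g$, that is, $i\in R$. Conversely, equality holds for $i\in R$.
\end{proof}

We give the ambient variables $X_i$ and $Y$ the weights $\ord x_i$ and $\ord f$. This defines the order on $\C\{X,Y\}$ and the positive automorphisms of $(\C^{d+1},0)$.

\begin{lem}\label{lift}
Let $f\in\Sigma$, and let $u\in\loc_f$ have order at least {\rm (}resp.\ greater than{\rm )} that of a given component of $\varphi$. Then $u=\varphi^*H$ for some $H\in\C\{X,Y\}$ satisfying the same inequality.

In particular, $d+1$ elements of $\loc_f$ with the same initial terms as $x_1,\ldots,x_d,f$ are the components of $\sigma\circ\varphi$ for a positive automorphism $\sigma$, and they generate the analytic algebra $\loc_f$.
\end{lem}

\begin{proof}
Lift each standard monomial $x^\gamma F^k$ of $u$ to $X^\gamma P^k$. If it involves only $x$ and $F_1$, the lift has the same order as the monomial. For $j\geq2$, the polynomial $P_j$ has at least $n_1$ roots, all of order $|\beta_1|$. So $\ord P_j\geq n_1|\beta_1|$, which exceeds the weight of every ambient variable by (\ref{weights}).
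\end{proof}

In both cases, a positive pair $(a,b)$ defines a positive automorphism $\rho_a$ by
\begin{equation}\label{move}
\rho_{a,i}=t_i+a_i\quad(i\notin S),\qquad \rho_{a,i}=t_i(1+N_ia_i/t_i)^{1/N_i}\quad(i\in S).
\end{equation}
For $i\in R$ it may move the ramification divisor $t_i=0$.

\begin{lem}\label{moves}
The series $f'=(f+b)\circ\rho_a^{-1}$ belongs to $\Sigma$, and $f'\approx f$.
\end{lem}

\begin{proof}
This is clear in case (E). In case (P) we first show that $\rho_{a,i}^{N_i}\in\loc_f$. For $i\in S$ this power is $x_i+A_i$. For $i\notin S$ and $1\leq k\leq N_i$ we have
\[
x_i^{k-1}\cdot t_i^{N_i-k}a_i^k=(A_i/N_i)^k\in\loc_f .
\]
So $t_i^{N_i-k}a_i^k\in\loc_f$ by Lemma \ref{std}(c), and the binomial formula applies.

Lemma \ref{lift} now gives $\rho_a^*\loc_{f'}=\loc_f$. By Lemma \ref{delta}, $\Delta_{f'}$ is a monomial times a unit, so $f'$ is quasi-ordinary. Since $\rho_a$ is positive, $f'$ has the same initial term and the same set $\Gamma$ as $f$. Hence $f'\in\Sigma$ by Lemma \ref{std}(a).
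\end{proof}

Coordinate changes that preserve the quasi-ordinary form of one parametrization need not preserve that of another. The next lemma allows us to use general changes and to restore the form afterwards. We write $\widehat\loc_f$ for the closure of $\loc_f$ in $\C[[t]]$.

\begin{lem}\label{correct}
Consider case {\rm (P)}, and let $m\geq0$.

{\rm (a)} Let $\xi_i\in\C[[t]]$ have order $\geq w_i$ {\rm (}resp.\ $>w_i${\rm )}, with $t_i\mid\xi_i$ for $i\in S$. Suppose that each $t_i^{N_i-1}\xi_i$ lies in $\widehat\loc_f$ modulo terms of weight $>N_iw_i+m$. Then there is an admissible {\rm (}resp.\ positive{\rm )} pair $(a,0)$ with $\ord(\xi_i-a_i)>w_i+m$ for all $i$.

{\rm (b)} Let $\rho$ be a formal positive automorphism with $t_i\mid\rho_i$ for $i\in S$. Suppose that each $\rho_i^{N_i}$ lies in $\widehat\loc_f$ modulo terms of weight $>N_iw_i+m$. Then there is a positive pair $(a,0)$ with $\ord(\rho_i-\rho_{a,i})>w_i+m$ for all $i$.
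\end{lem}

\begin{proof}
Start with $a=0$. Suppose that $\xi_i-a_i$ in (a), or $\rho_i-\rho_{a,i}$ in (b), has initial term $ct^\gamma$ with $|\gamma|\leq w_i+m$. Then $N_ict_i^{N_i-1}t^\gamma$ is the initial term of $N_it_i^{N_i-1}(\xi_i-a_i)$, or of $\rho_i^{N_i}-\rho_{a,i}^{N_i}$. By hypothesis it is the initial term of an element of $\widehat\loc_f$, hence of a multiple $A$ of a standard monomial.

As $A$ is a monomial times a unit, we may add $A/(N_it_i^{N_i-1})$ to $a_i$. The pair remains admissible (resp.\ positive), and the order of the difference increases. The process ends after finitely many steps.
\end{proof}

\begin{prop}\label{orbit}
The following hold in both cases.

{\rm (a)} If $f'\approx f$, then $\Lambda_{f'}=\Lambda_f$ and $\Lambda^+_{f'}=\Lambda^+_f$.

{\rm (b)} If $f'\approx f$ and $f'\neq f$, then $v(f'-f)\in\Lambda_f^+$.

{\rm (c)} If $\alpha\in\Lambda^+_f$ and $c\in\C$, there is $f'\approx f$ with $\ord(f'-f-ct^\alpha)>|\alpha|$.
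\end{prop}

\begin{proof}
{\em Case} (E). A pair gives an operator $D=U-\sum a_i\partial/\partial t_i$ with $Df=\delta_f(a,b)$. The operators $\Theta=(\rho^*)^{-1}(1+U)$, with $\rho$ and $U$ formal and positive, form a pro-unipotent group. Its Lie algebra consists of the formal positive operators $D$. Formal data may be truncated without changing any prescribed finite set of coefficients.

Conjugation by $\Theta$ preserves the admissible and the positive operators. Also, $(\Theta D\Theta^{-1})\Theta f=\Theta(Df)$ has the same initial term as $Df$. This proves (a). For positive $D$, the series $e^Df-f=Df+\frac12D(Df)+\cdots$ has the same initial term as $Df$. This proves (b) and (c).

{\em Case} (P). For a continuous linear map $\Phi$ between rings of formal series, put $\ord\Phi=\inf_H(\ord\Phi(H)-\ord H)$. Say that $\Phi:\C[[X,Y]]\to\C[[t]]$ has {\em type} $ct^\alpha$ if, with $m=|\alpha|-\ord f$,
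\[
\ord\Phi\geq m,\qquad \ord\Phi(X_i)>N_iw_i+m\ \hbox{ for all $i$},
\]
and $\Phi(Y)$ has initial term $ct^\alpha$. Adding a map of order $>m$ does not change the type.

Consider formal vector fields $V$ on $\C^{d+1}$ and $\xi=\sum\xi_i\partial/\partial t_i$ on $\C^d$, both of order $\geq0$ as operators, with $t_i\mid\xi_i$ for $i\in S$. Put $D\Phi=\Phi\circ V-\xi\circ\Phi$. Call $D$ positive if $V$ and $\xi$ have positive order. In that case $D$ raises the order of every $\Phi$ by at least a fixed positive amount. The map $D\varphi^*$ is a derivation along $\varphi^*$, so its order is attained on one of the variables.

We claim that $\alpha\in\Lambda_f$ (resp.\ $\Lambda_f^+$) if and only if $D\varphi^*$ has type $t^\alpha$ for some $D$ (resp.\ some positive $D$). Given a pair $(a,b)$, take $\xi_i=a_i$, and let $V(X_i)$ and $V(Y)$ lift $A_i$ and $b$ as in Lemma \ref{lift}. Then $D\varphi^*(X_i)=0$ and $D\varphi^*(Y)=\delta_f(a,b)$. Conversely, let $D\varphi^*$ have type $t^\alpha$. Since
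\[
D\varphi^*(X_i)=\varphi^*V(X_i)-N_it_i^{N_i-1}\xi_i,
\]
Lemma \ref{correct}(a) gives $a$ with $\ord(\xi_i-a_i)>w_i+m$. Choose $b\in\loc_f$ that agrees with $\varphi^*V(Y)$ up to weight $|\alpha|$. Then $\delta_f(a,b)-D\varphi^*(Y)$ has order $>|\alpha|$. This proves the claim.

Now let $f'\approx f$. By Lemma \ref{lift}, $\varphi'^*=(\rho^*)^{-1}\varphi^*\sigma^*$ with $\rho$ and $\sigma$ positive. If $D'$ is defined by $(\sigma^*)^{-1}V\sigma^*$ and $(\rho^*)^{-1}\xi\rho^*$, then
\[
D'\varphi'^*=(\rho^*)^{-1}(D\varphi^*)\sigma^* .
\]
This differs from $D\varphi^*$ by a map of higher order, so the claim gives (a).

For (b), take $V=\log\sigma^*$ and $\xi=\log\rho^*$. Then $\varphi'^*=e^D\varphi^*$. So $D\varphi^*$ is nonzero, and it differs from $\varphi'^*-\varphi^*$ by a map of higher order. As $\varphi'^*-\varphi^*$ vanishes on each $X_i$, the order of $D\varphi^*$ is attained on $Y$ alone among the variables. Thus its type is the initial term of $f'-f$, and the claim gives (b).

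For (c), we may assume $c\neq0$. Take a positive $D$ such that $D\varphi^*$ has type $ct^\alpha$, and put $\sigma^*=e^V$ and $\rho^*=e^\xi$. Then $(\rho^*)^{-1}\varphi^*\sigma^*-\varphi^*$ has the same type. Evaluating it at $X_i$ and applying $\rho^*$, we get
\[
\ord(\varphi^*\sigma^*X_i-\rho_i^{N_i})>N_iw_i+m .
\]
Let $a$ be given by Lemma \ref{correct}(b), and choose $b\in\loc_f$ so that $f+b$ agrees with $\varphi^*\sigma^*Y$ up to weight $|\alpha|$. The pair $(a,b)$ is positive. Modulo terms of weight $>|\alpha|$,
\[
(f+b)\circ\rho_a^{-1}\equiv(\rho^*)^{-1}\varphi^*\sigma^*Y\equiv f+ct^\alpha .
\]
Lemma \ref{moves} finishes the proof.
\end{proof}

\section{Short Forms and their Convergence}

For $s>0$ and $u=\sum u_\alpha t^\alpha$, put
\[
\|u\|_s=\sum|u_\alpha|s^{|\alpha|},\qquad \|u\|'_s=\|u\|_s+\sum_i\|\partial u/\partial t_i\|_s .
\]
The first norm is submultiplicative. If $u$ converges, then $\|u\|_s$ is asymptotic to a constant times $s^{\ord u}$ as $s\to0$. We also have
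\begin{equation}\label{comp}
\|u\circ\psi\|_{s'}\leq\|u\|_s\quad\hbox{whenever $\|\psi_i\|_{s'}\leq s^{w_i}$ for all $i$.}
\end{equation}

\begin{prop}\label{short}
Every $f\in\Sigma$ is positively equivalent to exactly one short element of $\Sigma$.
\end{prop}

\begin{proof}
Uniqueness follows from Proposition \ref{orbit}(a) and (b). For existence, write $\Lambda^+=\Lambda_f^+$, and let $\pi$ be the projection onto the terms with exponent in $\Lambda^+$.

{\em Step 1: generators.} By Dickson's lemma there are finitely many $\alpha_k\in\Lambda^+$ such that the monomials with exponent in $\Lambda^+$ are exactly the $x^\gamma t^{\alpha_k}$. Let $\kappa$ exceed all $|\alpha_k|$ and all $N_iw_i$. Finitely many applications of Proposition \ref{orbit}(c) give $f_0\approx f$ with
\begin{equation}\label{start}
\ord(\pi f_0)>7\kappa .
\end{equation}
Choose positive pairs for $f_0$ whose images under $\delta_{f_0}$ have initial terms $t^{\alpha_k}$. From now on $f$ is a variable element of $\Sigma$. Let $(a^k(f),b^k(f))$ be the transports of these pairs to $f$, and let $\delta_k(f)$ be their images under $\delta_f$.

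Suppose that $s$ is small and that
\begin{equation}\label{near}
\|f-f_0\|'_s\leq s^{3\kappa}.
\end{equation}
In case (P), each $F_j$ is a product of factors $f-h\cdot f_{[j-1]}$, and the maps $u\mapsto h\cdot u_{[j-1]}$ do not increase the norm. Division by $t_i^{N_i-1}$ costs at most a factor $s^{-\kappa}$. So $a^k(f)$, $b^k(f)$ and $\delta_k(f)$ differ from their values at $f_0$ by $O(s^{2\kappa})$ in norm, uniformly in $f$. The same is clear in case (E). Hence there is $s_*<1$ such that, for $s\leq s_*$, condition (\ref{near}) implies
\begin{equation}\label{bounds}
\|f\|_s,\ \|a_i^k(f)\|_s,\ \|b^k(f)\|_s\leq1,\qquad \|\delta_k(f)-t^{\alpha_k}\|_s\leq\tfrac12s^{|\alpha_k|}.
\end{equation}

{\em Step 2: the linear equation.} Assume (\ref{near}), and put $\varepsilon=\|\pi f\|_s$. If $\varepsilon=0$, then $f$ needs no correction, so suppose $\varepsilon>0$. Fix once and for all one expression $x^\gamma t^{\alpha_k}$ for each monomial with exponent in $\Lambda^+$. This writes every $u$ with $\pi u=u$ as
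\[
u=\sum_kQ_k(u)t^{\alpha_k},\qquad Q_k(u)\in\C\{x\},\qquad \|u\|_s=\sum_k\|Q_k(u)\|_s\,s^{|\alpha_k|}.
\]
Consider the Banach space of such $u$ with $\|u\|_s<\infty$. By (\ref{bounds}), the operator $u\mapsto\pi\sum_kQ_k(u)\delta_k(f)$ on this space is within distance $1/2$ of the identity. The Neumann series gives a preimage $u$ of $-\pi f$, independent of $s$, with $\|u\|_s\leq2\varepsilon$. The positive pair $(a,b)=\sum_kQ_k(u)(a^k(f),b^k(f))$ then satisfies
\begin{equation}\label{linear}
\pi(f+\delta_f(a,b))=0,\qquad \|a_i\|_s,\ \|b\|_s\leq2s^{-\kappa}\varepsilon .
\end{equation}

{\em Step 3: one correction.} Let $0<\eta\leq1/2$, $s'=s\exp(-\eta/2)$ and $s''=s\exp(-\eta)$. Take $A\geq C\eta^{-1}s^{-2\kappa}$, where $C$ is a large constant depending only on the weights and the $N_i$. For $\tau\in\C$ with $|\tau|\leq1/(A\varepsilon)$, formulas (\ref{move}) and (\ref{linear}) give
\[
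\|\rho_{\tau a,i}-t_i\|_s\leq2\|\tau a_i\|_s\leq4\eta s^\kappa/C\leq s^{w_i}-(s')^{w_i}.
\]
The inverse $\psi$ of $\rho_{\tau a}$ is the $\M$-adic limit of the iteration $\psi\mapsto t-(\rho_{\tau a}-t)\circ\psi$, started at $t$. By (\ref{comp}) and induction, $\|\psi_i\|_{s'}\leq s^{w_i}$. Therefore
\[
f^{\tau}=(f+\tau b)\circ\rho_{\tau a}^{-1}\quad\hbox{satisfies}\quad\|f^\tau\|_{s'}\leq2 .
\]
Each coefficient of $f^\tau$ is a polynomial in $\tau$, and $f^\tau=f+\tau\delta_f(a,b)+O(\tau^2)$. By Cauchy's formula, the coefficient of $\tau^j$ in $f^\tau$ has norm at most $2(A\varepsilon)^j$.

Suppose $A\varepsilon\leq1/2$. Then $\|f^1-f\|_{s'}\leq4A\varepsilon$, and (\ref{linear}) gives $\|\pi f^1\|_{s'}\leq4A^2\varepsilon^2$. For $C$ large, Cauchy's estimate for derivatives gives $\|u\|'_{s''}\leq A\|u\|_{s'}$. Thus $f^1\approx f$ by Lemma \ref{moves}, and
\begin{equation}\label{step}
\|f^1-f\|'_{s''}\leq4A^2\varepsilon,\qquad \|\pi f^1\|_{s''}\leq4A^2\varepsilon^2 .
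\end{equation}

{\em Step 4: iteration.} Starting from $f_0$, put $f_{\nu+1}=(f_\nu)^1$, and let $\rho_\nu$ be the automorphism used. Take $s_0\leq s_*$ and
\[
\eta_\nu=2^{-\nu-1},\qquad s_{\nu+1}=s_\nu\exp(-\eta_\nu),\qquad A_\nu=2^{\nu+1}C(s_0/3)^{-2\kappa}.
\]
Note that $s_\nu\geq s_0/3$. Put $\theta_\nu=16A_\nu^2\|\pi f_\nu\|_{s_\nu}$. By (\ref{start}), for all small $s_0$ we have $\theta_0\leq(s_0/3)^{3\kappa}\leq1/2$. The estimates (\ref{step}) become
\[
\theta_{\nu+1}\leq\theta_\nu^2,\qquad \|f_{\nu+1}-f_\nu\|'_{s_{\nu+1}}\leq\theta_\nu/4 .
\]
The increments sum to less than $(s_0/3)^{3\kappa}$. So, by induction, (\ref{near}) and the condition $A\varepsilon\leq1/2$ hold at every step, and $\theta_\nu\leq s_0^{3\kappa2^\nu}$.

The $f_\nu$ and $\rho_\nu$ do not depend on $s_0$. Letting $s_0\to0$, we see that $\pi f_\nu$, $f_{\nu+1}-f_\nu$ and $\rho_{\nu,i}-t_i$ have order at least $3\kappa2^\nu$. Hence $f_\nu$ and $\Psi_\nu=\rho_0^{-1}\circ\cdots\circ\rho_{\nu-1}^{-1}$ have $\M$-adic limits $f_\infty$ and $\Psi$, and $\pi f_\infty=0$. Both limits are convergent series, since (\ref{bounds}) and (\ref{comp}) give
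\[
\|f_\nu\|_{s_0/3}\leq1,\qquad \|\Psi_{\nu,i}\|_{s_0/3}\leq s_0^{w_i}.
\]
The automorphism $\Psi$ is positive and preserves the hyperplanes $t_i=0$, $i\in S$.

Finally, submodules of finite modules over a Noetherian local ring are closed. In case (E), each $f_\nu\circ\Psi_\nu^{-1}-f_0$ lies in the module of all $Uf_0$ with $U$ positive. So does the limit, and $f_\infty\approx f_0$. In case (P), $f_\infty\in\Sigma$ by the characterization of quasi-ordinary series through their support. The series $x_i\circ\Psi_\nu^{-1}$ and $f_\nu\circ\Psi_\nu^{-1}$ lie in the $\C\{x\}$-module $\loc_{f_0}$. So do their limits, which generate $\loc_{f_0}$ by Lemma \ref{lift}. Again $f_\infty\approx f_0$. By Proposition \ref{orbit}(a), $f_\infty$ is short.
\end{proof}

\begin{lem}\label{family}
Let $f_z\in\Sigma$ be a family over a reduced analytic space. Suppose that its coefficients are holomorphic in $z$ and that $\Lambda^+=\Lambda^+_{f_z}$ is constant. Then the coefficients of $\sh(f_z)$ are holomorphic in $z$.
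\end{lem}

\begin{proof}
By Proposition \ref{orbit}(b), $\sh(f_z)$ is obtained up to any given weight by removing finitely many terms in increasing order. So it suffices to perform one removal holomorphically, locally in $z$.

Let $\alpha\in\Lambda^+$, and work modulo terms of weight $>|\alpha|$. Then $\pi$ maps $T^+_{f_z}$ isomorphically onto the span of the monomials with exponent in $\Lambda^+$. By $(*)$ and Cramer's rule, there is locally a holomorphic family of positive pairs whose images project to $t^\alpha$, and hence have initial term $t^\alpha$. Multiply it by minus the coefficient of $t^\alpha$ in $f_z$.

Now apply the construction of Proposition \ref{orbit}(c), running through all exponents in increasing order in Lemma \ref{correct}. On each coefficient it uses only polynomial operations and divisions by the initial coefficients of standard monomials. These initial coefficients vanish nowhere.
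\end{proof}

The next lemma identifies the analogues of the Zariski invariant. Linear independence of characters is understood over $\mathbb Q$.

\begin{lem}\label{zariski}
If $f$ is short, then $\Lambda_f\setminus\Lambda_f^+$ is contained in the support of $f$. The characters $\chi_\lambda$, $\lambda\in\Lambda_f\setminus\Lambda_f^+$, form a basis of the span of the $\chi_\alpha$ with $\alpha$ in the support.
\end{lem}

\begin{proof}
Since the weights are distinct, $T_f=T_f^++\mathfrak h\cdot f$, where $\mathfrak h$ is the Lie algebra of $\Ho$. Elements of $\mathfrak h\cdot f$ are supported outside $\Lambda_f^+$, so their initial terms cannot cancel those of elements of $T_f^+$. Hence $\Lambda_f\setminus\Lambda_f^+$ is the set of values of $\mathfrak h\cdot f$.

If $f=\sum c_\alpha t^\alpha$ and $\zeta\in\mathfrak h$, then $\zeta\cdot f=\sum d\chi_\alpha(\zeta)c_\alpha t^\alpha$. So these values are the exponents in the support whose character is independent of the characters of the earlier ones.
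\end{proof}

\section{Passage from Positive Equivalence to Analytic Equivalence}

We first determine the linear parts of isomorphisms.

\begin{prop}\label{linpart}
Two elements $f,f'\in\Sigma_0$ present isomorphic germs if and only if $f'\approx\ell\cdot f$ for some $\ell\in G$.
\end{prop}

\begin{proof}
The condition is clearly sufficient. In case (E), isomorphic germs have minimal equations related by $f'\circ\rho=Vf$, with $\rho$ an automorphism and $V$ an invertible matrix. Take $\ell=(d\rho(0),V(0))$. By the choice of weights, automorphisms tangent to the identity are positive, and so are matrices with entries in $\M$. Hence $f'\approx\ell\cdot f$.

In case (P), both germs have normalization $(\C^d,0)/K_g$. The group $K_g$ contains no reflection, because each coordinate projection maps $M_g$ onto $\Z$. An isomorphism between quotients by finite linear groups without reflections lifts to $(\C^d,0)$; see \cite{P}. So $\rho^*\loc_{f'}=\loc_f$ for some automorphism $\rho$. We shall permute the variables of $f$, and with them its data. Primes mark the data of $f'$, which stay fixed.

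By Lemma \ref{delta}, after a permutation we have $S=S'$ and $\rho_i=t_i\cdot\unit$ for $i\in S$. For such $i$, the ring $\loc_f$ contains $t_i^{N'_i}\cdot\unit$. Every nonzero element of $\Gamma$ on the $i$-th axis is at least $N_i$, since $v_j\geq\beta_1$ and the data are normalized. So $N'_i\geq N_i$, and equality follows by symmetry.

Let $W=\{t_i=0,\ i\in S\}$. It is preserved by $\rho$, and both $f$ and $f'$ vanish on it. So the restrictions to $W$ of the $\rho_i^{N'_i}$, $i\notin S$, form a system of coordinates of the regular ring $\C\{t_i^{N_i};\ i\notin S\}$. Taking Jacobians, we find
\[
\prod_{i\in R'}\rho_i^{N'_i-1}=\unit\cdot\prod_{i\in R}t_i^{N_i-1}\quad\hbox{on }W.
\]
The $\rho_i$, $i\notin S$, are coordinates on $W$. By unique factorization, after a further permutation we have $R=R'$, $L=L'$, $N_i=N'_i$ for all $i$, and $\rho_i|_W=t_i\cdot\unit$ for $i\in R$.

Thus $d\rho(0)$ is block triangular for the partition $S,R,L$, and its $S$ and $R$ blocks are diagonal. Let $\ell$ be its block diagonal part, and put $\rho^+=\rho\circ\ell^{-1}$. Then $\rho^+_i-t_i$ lies in
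\[
t_i\M,\qquad t_i\M+\langle t_j;\ j\in S\rangle,\qquad \M^2+\langle t_j;\ j\notin L\rangle,
\]
for $i$ in $S$, $R$, $L$ respectively. By (\ref{weights}), $\rho^+$ is positive. Moreover, $(\rho^+)^*\loc_{f'}=\loc_{f\circ\ell^{-1}}$, and $f\circ\ell^{-1}$ has the same characteristic exponents as $f$.

Hence $\Gamma=\Gamma'$, and $\beta_j=\beta'_j$ by Lemma \ref{std}(a). The total permutation therefore moved variables only among equal columns, so it belongs to $G$. Rescaling $f$ to match the initial coefficients completes the proof.
\end{proof}

Propositions \ref{orbit}, \ref{short} and \ref{linpart} prove part (i) of Theorem 2.1. We turn to the extremal presentations.

\begin{prop}\label{finite}
Let $f\in\Sigma_0$. The set $Z$ of $\ell\in G$ such that $\ell\cdot f$ is extremal is nonempty and Zariski closed. The $\Ho$-orbit of $\sh(\ell\cdot f)$ is constant on each connected component of $Z$.
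\end{prop}

\begin{proof}
By Propositions \ref{orbit}(a) and \ref{linpart}, the sequences $\iota$ of the presentations of the germ are exactly the $\iota_{\ell\cdot f}$. By $(*)$, each $\iota_{\ell\cdot f}(\alpha)$ is the sum of the ranks of two matrices whose entries are regular functions on $G$. So it is lower semicontinuous in $\ell$.

Put $Z_0=G$. Let $Z_k$ be the subset of $Z_{k-1}$ on which the $k$-th entry of $\iota_{\ell\cdot f}$ is minimal. This is a descending chain of nonempty closed sets. It stabilizes, and its limit is $Z$. The sequence $\iota$ determines $\Lambda$ and $\Lambda^+$, so these sets are constant on $Z$.

Let $\mathcal U\subset G$ be the unitriangular group of positive linear transformations. It lies in ${\rm GL}_d\times{\rm GL}_p$ in case (E), and acts on the variables $t_i$, $i\in L$, in case (P). Then $\mathcal B=\Ho\,\mathcal U$ is a Borel subgroup of the identity component of $G$. For $h\in\Ho$ and $u\in\mathcal U$, we have $u\ell\cdot f\approx\ell\cdot f$, and so
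\begin{equation}\label{equiv}
\sh(hu\ell\cdot f)=h\cdot\sh(\ell\cdot f).
\end{equation}
In particular $\mathcal BZ=Z$, and $\mathcal B\backslash Z$ is a closed subvariety of the projective variety $\mathcal B\backslash G$.

Write $\sh(\ell\cdot f)=\sum c_\alpha(\ell)t^\alpha$ for $\ell\in Z$. The $c_\alpha$ are holomorphic by Lemma \ref{family}. By Lemma \ref{zariski}, the $c_\lambda$ with $\lambda\in\Lambda\setminus\Lambda^+$ vanish nowhere. Also, whenever $c_\alpha\not\equiv0$, there is a relation $\chi_\alpha^m=\prod_\lambda\chi_\lambda^{m_\lambda}$ with integers $m>0$ and $m_\lambda$. By (\ref{equiv}), the holomorphic function
\[
J_\alpha=c_\alpha^m\prod_\lambda c_\lambda^{-m_\lambda}
\]
descends to the compact space $\mathcal B\backslash Z$. It is therefore locally constant.

The $\chi_\lambda$ are independent. So on a small connected open subset of $Z$ we can choose $h(\ell)\in\Ho$ holomorphically, in such a way that $h(\ell)\cdot\sh(\ell\cdot f)$ has coefficient $1$ at every $\lambda$. Its coefficient at $\alpha$ has $m$-th power $J_\alpha$, so it is constant on that subset. This holds for all $\alpha$. Hence the $\Ho$-orbit of $\sh(\ell\cdot f)$ is locally constant on $Z$.
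\end{proof}

We can now finish the proof of Theorem 2.1. The short extremal presentations of a germ are the $\sh(\ell\cdot f)$ with $\ell\in Z$. As $Z$ has finitely many connected components, they form finitely many $\Ho$-orbits.

By Lemma \ref{zariski}, $\Lambda\setminus\Lambda^+$ has at most $d+p$ elements, and each of these orbits contains an element of the form (\ref{nf}). Two such elements of one orbit differ by a homothety on which all the $\chi_\lambda$ are trivial. Its effect is given by a character of the quotient of the lattice generated by the $\chi_\alpha$, for $\alpha$ in the support, by the lattice generated by the $\chi_\lambda$. This quotient is finite, again by Lemma \ref{zariski}. Part (ii) follows.

Under the hypothesis of (iii) we have $G=\Ho$. Then all presentations of a germ have the same sets $\Lambda$ and $\Lambda^+$, and its short presentations form a single $\Ho$-orbit. A homothety multiplies $c_\alpha$ by $r_0r^\alpha$, with $r_0\in\C^*$ and $r\in(\C^*)^d$. Since $\beta_1\in\Lambda\setminus\Lambda^+$, it preserves the form (\ref{nf}) exactly when $r_0=r^{-\beta_1}$ and $r^{\lambda-\beta_1}=1$ for all $\lambda\in\Lambda\setminus\Lambda^+$. This proves (iii). \qed

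\section{The Moduli Problem and Computational Aspects}

Theorem 2.1 divides the analytic types presented in $\Sigma$ into countably many strata, indexed by the pairs $(\Lambda,\Lambda^+)$. Each stratum is the image of its set of normal forms under a map with finite fibers. By the proof of Lemma \ref{family}, any coefficient of $\sh(f)$ is computed from a finite jet of $f$ by finitely many rational operations. We do not determine which pairs $(\Lambda,\Lambda^+)$ occur, nor the conditions that a given pair imposes on the coefficients in (\ref{nf}).

Zariski's characterization of monomial branches by their differentials (see \cite{Z}) takes the following form.

\begin{cor}
In case {\rm (P)}, the germ presented by $f$ is isomorphic to the one presented by $t^{\beta_1}$ if and only if $\Lambda_f\setminus\Lambda_f^+=\{\beta_1\}$.
\end{cor}

\begin{proof}
By Lemma \ref{zariski}, the condition says that $\sh(f)$ is a multiple of $t^{\beta_1}$. The group $G$ preserves the set of these multiples, so Theorem 2.1(i) applies.
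\end{proof}

One would like normal forms of arbitrary germs to be unique up to homothety, as in (iii). No algebraic rule achieves this, even for six lines through the origin of the plane. The reason is the classical absence of linear covariants for binary forms of even degree.

\begin{prop}
There is no constructible set $\mathcal N$ of binary sextics with the following property: for a general sextic $f$, the elements of $\mathcal N$ that define a germ isomorphic to $\{f=0\}$ form a nonempty subset of a single $\Ho$-orbit.
\end{prop}

\begin{proof}
Suppose that $\mathcal N$ exists, and let $V$ be the space of sextics. Two sextics define isomorphic germs exactly when they are linearly equivalent. Six general points of $\mathbb P^1$ have no nontrivial projective symmetry. So, for general $f$, the $\ell\in{\rm GL}_2$ with $\ell\cdot f\in\Ho\mathcal N$ form a single coset of the diagonal subgroup, and the point $\ell^{-1}(1:0)$ depends only on $f$.

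This assignment has a constructible graph, so it defines an ${\rm SL}_2$-equivariant rational map $V\dashrightarrow\mathbb P^1$. Write it as $(q_1:q_2)$ with coprime polynomials, which are unique up to a common constant. Since ${\rm SL}_2$ has no nontrivial character, the map $(q_1,q_2):V\to\C^2$ is equivariant. But $-1$ acts trivially on $V$ and by $-1$ on $\C^2$. Hence $q_1=q_2=0$, a contradiction.
\end{proof}

\section{Some examples}

The first example shows that a normal form may contain an arbitrary convergent series. So the convergence in Theorem 2.1 cannot come from finite determinacy.

\begin{example}
In case (P), write $(t,u)$ for $(t_1,t_2)$, and consider the surfaces
\[
x_1=t^7,\qquad x_2=u,\qquad f=t^8+t^{12}+(c+u)t^{13}+q(u)t^{18},
\]
with $c\in\C$ and $q\in\C\{u\}$. Here $\beta_1=(8,0)$, $S=\{1\}$ and $L=\{2\}$. Expand the positive pairs in standard monomials. One finds that, modulo $t^{19}$, the module $T_f^+$ is contained in the $\C\{u\}$-module generated by
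\[
1,\ \ t^7,\ \ uf,\ \ f\frac{\partial f}{\partial x_1},\ \ u\Big(t\frac{\partial f}{\partial t}-8f\Big),\ \ u^2\frac{\partial f}{\partial u},\ \ t^{14},\ \ t^{15},\ \ t^{16},\ \ t^{17}.
\]
Their values are $(0,0)$, $(7,0)$, $(8,1)$, $(9,0)$, $(12,1)$, $(13,2)$ and $(14,0),\ldots,(17,0)$. The first entries are distinct, so no initial terms cancel in a $\C\{u\}$-linear combination. Hence $f$ is short. By the proof of Lemma \ref{zariski},
\[
\Lambda\setminus\Lambda^+=\{(8,0),\ (12,0),\ (13,1)\},
\]
so $f$ is a normal form. By Theorem 2.1(iii), the data $(c,q)$ and $(\tilde c,\tilde q)$ give isomorphic surfaces if and only if
\[
\tilde c=rc\quad\hbox{and}\quad\tilde q(u)=r^2q(u/r)\quad\hbox{for some $r$ with $r^4=1$.}
\]
\end{example}

The second example shows what extremal coordinates mean in a familiar case.

\begin{example}
In case (E), consider the cone over a smooth plane cubic. Take weights close to $1$ with $w_3-w_1>3(w_2-w_1)$. The first cubic monomials are then $t_1^3$, $t_1^2t_2$, $t_1t_2^2$, $t_2^3$ and $t_1^2t_3$.

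An extremal cubic form $f$ has the largest possible order, so its initial monomial is $t_2^3$. This says that $(1:0:0)$ is a flex with tangent $t_3=0$. The cubic part of $T_f^+$ is spanned by $t_2\,\partial f/\partial t_1$, $t_3\,\partial f/\partial t_1$ and $t_3\,\partial f/\partial t_2$. Their initial monomials are $t_1t_2t_3$, $t_1t_3^2$ and $t_2^2t_3$. The normal forms are therefore Weierstrass equations
\[
t_2^3+t_1^2t_3+c\,t_2t_3^2+c'\,t_3^3,
\]
in which the first nonzero coefficient among $c,c'$ equals $1$.
\end{example}

\end{document}
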